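\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\model}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\vep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Leb}{\operatorname{Leb}}

\title[Regularization via the self-commutator]{Regularization of twisted Toeplitz matrices by Gaussian noise -- a short proof via the self-commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_N$ be a banded Toeplitz or twisted Toeplitz matrix, $G_N$ a complex Ginibre matrix, and $\gamma>1/2$. Basak, Paquette and Zeitouni showed, for upper triangular $M_N$, that the eigenvalues of $M_N+N^{-\gamma}G_N$ are asymptotically distributed like the symbol of $M_N$. We give a short proof that uses no logarithmic potentials. A convexity inequality shows that the Schur form of the noisy matrix is nearly diagonal, and the limit can then be read off from moments. The argument applies to any sequence $M_N$ of bounded norm for which $M_NM_N^*-M_N^*M_N$ has trace norm $o(N/\log N)$, and this threshold is sharp. In a separate section we give short proofs of the same authors' deterministic equivalence theorem and of their theorem on random bidiagonal matrices.
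\end{abstract}

\maketitle

\section{Introduction}
Fix $\gamma>1/2$. Given deterministic $N\times N$ matrices $M_N$, set
\begin{equation}\label{eq-model}
\model_N:=M_N+N^{-\gamma}G_N,
\end{equation}
where the entries of $G_N$ are independent standard complex Gaussians (so that $\E|G_N(i,j)|^2=1$). The perturbation is small: for an absolute constant $c>0$,
\begin{equation}\label{eq-norm}
\P\big(\|G_N\|>3\sqrt N\big)\le 2e^{-cN},
\end{equation}
see e.g.\ \cite[Section 2.1]{BKMS}. When $M_N$ is not normal, it can nevertheless change completely the empirical measure
\[
L_N:=\frac1N\sum_{i=1}^N\delta_{\lambda_i}
\]
of the eigenvalues $\lambda_i$ of $\model_N$. Basak, Paquette and Zeitouni \cite{BPZ} found the limit of $L_N$ for triangular banded Toeplitz and twisted Toeplitz matrices. The purpose of this paper is to give a short proof of their theorem. Earlier work is discussed in Section \ref{subsec-prev}.

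\subsection{Main results}
Almost sure statements below hold for any coupling of the matrices $G_N$. In particular they imply convergence in probability.

\begin{theorem}\label{thm-toeplitz}
Fix an integer $\gd\ge0$ and $\alpha\in(0,1]$. Let $f_\ell:[0,1]\to\C$ be $\alpha$-H\"older continuous for $|\ell|\le\gd$, let $f_\ell:=0$ for $|\ell|>\gd$, and set
\[
M_N(i,j):=f_{j-i}(i/N),\qquad 1\le i,j\le N.
\]
Then, almost surely, $L_N$ converges weakly to the law of $\sum_\ell f_\ell(X)U^\ell$, where $X$ is uniform on $[0,1]$, $U$ is uniform on the unit circle, and the two are independent.
\end{theorem}

Theorem 4.1 of \cite{BPZ} is the case where $f_\ell=0$ for $\ell<0$ and $f_0$ has H\"older exponent larger than $1/2$; take for $\alpha$ the smallest of the exponents there. Constant $f_\ell$ give the Toeplitz case \cite[Theorem 1.2]{BPZ}, and the symbol $f(X)+U$ gives \cite[Theorem 1.3(b)]{BPZ}.

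We deduce Theorem \ref{thm-toeplitz} from a general criterion. Write $[A,B]:=AB-BA$, and let $\|\cdot\|_1$ and $\|\cdot\|_2$ be the trace norm and the Hilbert--Schmidt norm.

\begin{theorem}\label{thm-normal}
Suppose that $\sup_N\|M_N\|<\infty$ and
\begin{equation}\label{eq-comm}
\big\|[M_N,M_N^*]\big\|_1=o(N/\log N).
\end{equation}
Then, almost surely, there are normal matrices $Z_N$ with the same eigenvalues as $\model_N$ such that $\|Z_N-M_N\|_2=o(\sqrt N)$. If moreover $\mu$ is a compactly supported probability measure on $\C$ with
\begin{equation}\label{eq-moments}
\frac1N\tr M_N^a(M_N^*)^b\to\int z^a\bar z^b\,d\mu(z)\qquad\text{for all integers }a,b\ge0,
\end{equation}
then $L_N\to\mu$ weakly, almost surely.
\end{theorem}

There are two further results in \cite{BPZ}. We do not need them for Theorem \ref{thm-toeplitz}, but they too have short proofs, which we include. The first is the deterministic equivalent.

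\begin{theorem}\label{thm-det}
Let $A_N$ be deterministic $N\times N$ matrices with singular values $s_1\le\dots\le s_N$, and let $0<\vep_N\to0$. Let $N^*$ be the largest $i$ with $s_i<\vep_N^{-1}N^{-\gamma}(N-i+1)^{1/2}$, or $0$ if there is none. If $N^*\log(1/\vep_N)=o(N)$, then
\[
\frac1N\log|\det(A_N+N^{-\gamma}G_N)|-\frac1N\sum_{i>N^*}\log s_i+\Big(\gamma-\frac12\Big)\frac{N^*\log N}{N}\to0\quad\text{in }L^1.
\]
\end{theorem}

With $A_N=M_N-z$, this covers both regimes of \cite[Theorem 2.1]{BPZ}, the general form of Theorem 1.1 there. (When no $i$ qualifies, \cite{BPZ} sets $N^*=1$. This drops the term $N^{-1}\log s_1$, which tends to zero unless $s_1$ is exponentially large.)

The second is \cite[Theorem 1.3(a)]{BPZ}, here with no condition on the support of $\nu$ except compactness. Let $J(i,j):={\bf 1}_{j=i+1}$ and $\LL_\mu(z):=\int\log|z-y|\,d\mu(y)$.

\begin{theorem}\label{thm-iid}
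Let $d_1,d_2,\dots$ be i.i.d.\ with compactly supported law $\nu$, independent of $G_N$, and let $M_N:=\diag(d_1,\dots,d_N)+J$. Then $L_N$ converges weakly in probability to the probability measure $\mu$ with $\LL_\mu=\max\{\LL_\nu,0\}$.
\end{theorem}

\subsection{Connection to pseudospectra}
The matrices of Theorem \ref{thm-toeplitz} almost commute with their adjoints, so one may ask how their spectrum can be so unstable. Lemma \ref{lem-convex} below gives an answer: a matrix with a small self-commutator can be far from its diagonal Schur part only if its eigenvectors are very badly conditioned. Noise excludes this. It makes the expected area of the $\vep$-pseudospectrum at most $N^{O(1)}\vep^2$, and as $\vep\to0$ this area measures the conditioning of the eigenvectors. Apart from \eqref{eq-norm}, that is the only use of randomness in the proof of Theorem \ref{thm-toeplitz}.

\subsection{Previous results and strategy}\label{subsec-prev}
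Regularization of the spectrum by Gaussian noise was studied by \'Sniady \cite{Sn}, and for polynomially small noise in \cite{GWZ,FPZ}. The proof of the twisted Toeplitz theorem in \cite{BPZ} combines the deterministic equivalent with a transfer matrix analysis of the small singular values of $M_N-z$, for piecewise constant symbols, and with a replacement argument.

Several other proofs have appeared since. For constant diagonals, non-triangular matrices were treated in \cite{BPZ2} by expanding the determinant, and by Sj\"ostrand and Vogel \cite{SV1,SV2} through Grushin problems. The shortest route we know in that case is the one of O'Rourke and Wood \cite{OW}, who compare $M_N$ with a circulant by means of a replacement principle for log-determinants. Vogel and Zeitouni \cite{VZ} gave a short Grushin proof of a deterministic equivalent; to apply it one still has to count the small singular values of $M_N-z$ and to evaluate the product of the others. For twisted matrices the closest work is by No\"el \cite{No}. Using semiclassical calculus, he treats non-triangular, piecewise H\"older symbols in any dimension, under a non-concentration assumption on the symbol. Several of these papers allow more general noise than we do, or give finer information.

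All of these arguments estimate $\log|\det(\model_N-z)|$, and so have to control the singularity of the logarithm. Our proof of Theorem \ref{thm-toeplitz} estimates a single number instead, Henrici's departure from normality \cite{He}, whose square is $\|\model_N\|_2^2-\sum|\lambda_i|^2$. Once this is $o(N)$, the method of moments applies, as it would for a normal matrix.

There are two ingredients. Lemma \ref{lem-convex} is the tangent line inequality for the function $t\mapsto\|e^{-tH}Ae^{tH}\|_2^2$, with $H$ Hermitian. The convexity of such functions is classical and underlies the work of Kempf and Ness \cite{KN}, and the self-commutator appears as the gradient in Eberlein's norm-reducing method \cite{Eb}. Lemma \ref{lem-cond} is due to Banks, Kulkarni, Mukherjee and Srivastava \cite[Theorem 1.5 and Lemma 3.1]{BKMS}. We include a proof, which follows their area argument (see also \cite{BD}), with an elementary small ball estimate in the manner of \cite{SST}. What is new here, as far as we know, is the observation that these two facts together determine the limit of $L_N$.

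Section \ref{sec-normal} proves Theorem \ref{thm-normal}, and Section \ref{sec-tt} deduces Theorem \ref{thm-toeplitz}. These two sections are self-contained, given \eqref{eq-norm}. Theorems \ref{thm-det} and \ref{thm-iid} are proved independently in Section \ref{sec-det}, the latter with the help of Appendix \ref{sec-app}.

\subsection{Notation}
We write $\|\cdot\|$ for the operator norm of a matrix and the Euclidean norm of a vector, and $\kappa(V):=\|V\|\,\|V^{-1}\|$. We use freely that $|\tr AB|\le\|A\|\,\|B\|_1$, that $\|B\|_1\le\sqrt N\|B\|_2\le N\|B\|$, and that $\|B\|_1\le\sum_{i,j}|B_{ij}|$. The standard basis vectors are $e_j$, planar Lebesgue measure is $\Leb$, and $x_+:=\max\{x,0\}$.

\section{The normal equivalent}\label{sec-normal}
We begin with the deterministic inequality.

\begin{lemma}\label{lem-convex}
If $A=V\Lambda V^{-1}$ with $\Lambda=\diag(\lambda_1,\dots,\lambda_N)$, then
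\[
\|A\|_2^2-\sum_{i=1}^N|\lambda_i|^2\le\log\kappa(V)\cdot\big\|[A,A^*]\big\|_1 .
\]
\end{lemma}

\begin{proof}
Write the polar decomposition as $V=e^HQ$, with $H$ Hermitian and $Q$ unitary. Multiplying $V$ by a positive scalar, we may assume that $\|H\|=\frac12\log\kappa(V)$. Work in an orthonormal basis in which $H=\diag(h_1,\dots,h_N)$. Since $e^{-H}Ae^H=Q\Lambda Q^*$ and $e^x\ge1+x$,
\begin{align*}
\sum_i|\lambda_i|^2=\sum_{i,j}|A_{ij}|^2e^{2(h_j-h_i)}
&\ge\|A\|_2^2+2\sum_{i,j}|A_{ij}|^2(h_j-h_i)\\
&=\|A\|_2^2-2\tr\big(H[A,A^*]\big).
\end{align*}
The last term is at most $2\|H\|\,\|[A,A^*]\|_1$ in absolute value.
\end{proof}

As $\kappa(V)$ enters only through its logarithm, any polynomial bound on it will do.

\begin{lemma}[\cite{BKMS}]\label{lem-cond}
Let $A:=M+\sigma G_N$, with $M$ deterministic and $\sigma>0$. Almost surely $A$ has distinct eigenvalues. If the columns of $V$ are unit eigenvectors of $A$, then for every $R>0$,
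\[
\E\big[\kappa(V)^2\,{\bf 1}_{\|A\|<R}\big]\le N^2R^2/\sigma^2 .
\]
\end{lemma}

\begin{proof}
The discriminant of the characteristic polynomial is a nonzero polynomial in the entries of $A$, which gives the first claim.

Fix $j$ and $z\in\C$. Condition on all rows of $A-z$ except the $j$-th, and choose a unit vector $u$ annihilated by them. Then $(A-z)u=\xi e_j$, where $\xi$ is conditionally a complex Gaussian of variance $\sigma^2$, so that its density is at most $1/(\pi\sigma^2)$. Hence $\|(A-z)^{-1}e_j\|=1/|\xi|$ exceeds $1/\vep$ with probability at most $\vep^2/\sigma^2$. By Fubini's theorem, the set
\[
\Omega_\vep:=\{z:\ |z|<R,\ \|(A-z)^{-1}e_j\|>1/\vep\}
\]
satisfies $\E\Leb(\Omega_\vep)\le\pi R^2\vep^2/\sigma^2$.

Let $v_i$ be the columns of $V$, with eigenvalues $\lambda_i$, and let $W:=V^{-1}$. Then
\[
(A-z)^{-1}e_j=\sum_i\frac{W_{ij}}{\lambda_i-z}\,v_i ,
\]
and the norm of this vector is $|W_{ij}|/|z-\lambda_i|+O(1)$ as $z\to\lambda_i$. Thus, for any $\theta<1$ and all small $\vep$, the set $\Omega_\vep$ contains disjoint punctured discs of radii $\theta\vep|W_{ij}|$ around those $\lambda_i$ with $|\lambda_i|<R$. By Fatou's lemma,
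\[
\E\sum_{i:\,|\lambda_i|<R}|W_{ij}|^2\le\E\liminf_{\vep\to0}\frac{\Leb(\Omega_\vep)}{\pi\vep^2}\le\frac{R^2}{\sigma^2}.
\]
Sum over $j$, and use $\kappa(V)^2\le\|V\|_2^2\|W\|_2^2=N\sum_{i,j}|W_{ij}|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-normal}]
Set $R:=1+\sup_N\|M_N\|$ and $E_N:=N^{-\gamma}G_N$, and let $V_N$ be a matrix of unit eigenvectors of $\model_N$. By \eqref{eq-norm}, Lemma \ref{lem-cond}, Markov's inequality and the Borel--Cantelli lemma, almost surely, for all large $N$,
\[
\|E_N\|\le3N^{1/2-\gamma},\qquad\|\model_N\|<R,\qquad\kappa(V_N)\le N^{\gamma+2}.
\]
The rest of the proof is deterministic. We have
\[
[\model_N,\model_N^*]=[M_N,M_N^*]+[M_N,E_N^*]+[E_N,\model_N^*],
\]
and the last two terms have total trace norm at most $4RN\|E_N\|\le12RN^{3/2-\gamma}$. Since $\gamma>1/2$, it follows from \eqref{eq-comm} that $\|[\model_N,\model_N^*]\|_1=o(N/\log N)$.

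Take a Schur decomposition $\model_N=Q(\Lambda+T)Q^*$, with $Q$ unitary, $\Lambda$ diagonal and $T$ strictly upper triangular. The matrix $Z_N:=Q\Lambda Q^*$ is normal and has the same eigenvalues as $\model_N$. By Lemma \ref{lem-convex},
\[
\|\model_N-Z_N\|_2^2=\|\model_N\|_2^2-\sum_i|\lambda_i|^2\le(\gamma+2)\log N\cdot o(N/\log N)=o(N).
\]
Also $\|E_N\|_2\le\sqrt N\|E_N\|=o(\sqrt N)$. Therefore $\|Z_N-M_N\|_2=o(\sqrt N)$.

By normality, $\int z^a\bar z^b\,dL_N=N^{-1}\tr Z_N^a(Z_N^*)^b$. Both $Z_N$ and $M_N$ have norm at most $R$, so exchanging one factor at a time gives
\[
\Big|\int z^a\bar z^b\,dL_N-\frac1N\tr M_N^a(M_N^*)^b\Big|\le(a+b)R^{a+b-1}\,\frac{\|Z_N-M_N\|_2}{\sqrt N}\to0 .
\]
Under \eqref{eq-moments}, all mixed moments of $L_N$ thus converge to those of $\mu$. For large $N$ these measures are supported in a common disc, and the Stone--Weierstrass theorem yields $L_N\to\mu$.
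\end{proof}

\begin{remark}\label{rem-sharp}
One cannot replace $o$ by $O$ in \eqref{eq-comm}, as an example from \cite{GWZ,FPZ} shows. Let $M_N$ be a direct sum of nilpotent Jordan blocks of size $m:=\lfloor\log N\rfloor$, the last one possibly smaller. Then $\|[M_N,M_N^*]\|_1=O(N/\log N)$, and \eqref{eq-moments} holds with $\mu$ uniform on the unit circle. Fix $r\in(e^{1/2-\gamma},1)$. For $|z|\ge r$ we have $\|(M_N-z)^{-1}\|\le mr^{-m}=o(N^{\gamma-1/2})$. So by \eqref{eq-norm}, for all large $N$, every eigenvalue of $\model_N$ has modulus less than $r$.
\end{remark}

\section{Limiting spectrum of noisy banded twisted Toeplitz matrices}\label{sec-tt}
It remains to check the hypotheses of Theorem \ref{thm-normal}. Call a \emph{symbol} a finite sum $p(x,w)=\sum_{\ell\in\Z}p_\ell(x)w^\ell$, defined for $x\in[0,1]$ and $|w|=1$, with $\alpha$-H\"older coefficients. Products and complex conjugates of symbols are symbols. Define
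\[
T_N(p)_{ij}:=p_{j-i}(i/N),
\]
and note that $\|T_N(p)\|\le\sum_\ell\sup|p_\ell|$. Write $A_N\approx B_N$ if $\|A_N-B_N\|_1=O(N^{1-\alpha})$. This relation is preserved under multiplication by matrices of bounded norm.

\begin{lemma}\label{lem-symbol}
For symbols $p$ and $q$, $T_N(p)^*\approx T_N(\bar p)$ and $T_N(p)T_N(q)\approx T_N(pq)$.
\end{lemma}

\begin{proof}
The $(i,j)$ entries of the two differences are
\[
\overline{p_{i-j}(j/N)}-\overline{p_{i-j}(i/N)}
\]
and
\[
\sum_{k=1}^Np_{k-i}(i/N)\,q_{j-k}(k/N)-\sum_{k\in\Z}p_{k-i}(i/N)\,q_{j-k}(i/N).
\]
Both vanish unless $|i-j|=O(1)$, and only indices with $|k-i|=O(1)$ contribute to the sums. By H\"older continuity the entries are $O(N^{-\alpha})$, except in the first and last $O(1)$ rows, where they are $O(1)$. So their absolute values sum to $O(N^{1-\alpha})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-toeplitz}]
We have $M_N=T_N(p)$ with $p(x,w):=\sum_\ell f_\ell(x)w^\ell$, so $\|M_N\|$ is bounded. By Lemma \ref{lem-symbol},
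\[
M_NM_N^*\approx T_N(|p|^2)\approx M_N^*M_N,
\]
which gives \eqref{eq-comm}. Similarly $M_N^a(M_N^*)^b\approx T_N(q)$ with $q:=p^a\bar p^b$. Hence
\[
\frac1N\tr M_N^a(M_N^*)^b=\frac1N\sum_{i=1}^Nq_0(i/N)+O(N^{-\alpha})\to\int_0^1q_0(x)\,dx=\E\,q(X,U).
\]
This is \eqref{eq-moments} with $\mu$ the law of $p(X,U)$, and Theorem \ref{thm-normal} applies.
\end{proof}

\section{The deterministic equivalent and bidiagonal matrices}\label{sec-det}
Theorems \ref{thm-det} and \ref{thm-iid} involve matrices that need not be close to normal, and here we do work with determinants. In both cases we bound the mean of the log-determinant from below and the second moment of the determinant from above. The next lemma shows that this is enough.

\begin{lemma}\label{lem-pinch}
Let $Y_N$ be real random variables and $g_N$ real numbers such that $\E Y_N\ge g_N-o(N)$ and $\frac12\log\E e^{2Y_N}\le g_N+o(N)$. Then $\E|Y_N-g_N|=o(N)$.
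\end{lemma}

\begin{proof}
Let $b_N:=\frac12\log\E e^{2Y_N}$. By Jensen's inequality $\E Y_N\le b_N$, so both are $g_N+o(N)$. Since $|x|=2x_+-x\le e^{2x}-x$, we get $\E|Y_N-b_N|\le1+b_N-\E Y_N=o(N)$.
\end{proof}

For $I,I'\subset\{1,\dots,N\}$ of equal size, let $A[I,I']$ be the submatrix of $A$ with rows in $I$ and columns in $I'$, and let $A^{I,I'}$ be the matrix left after deleting these rows and columns. An empty determinant equals $1$. The following lower bound takes the place of the comparison lemmas for Gaussian determinants in \cite{Sn,FPZ}.

\begin{lemma}\label{lem-minor}
For deterministic $A$, $\sigma>0$ and $|I|=|I'|=k$,
\[
\E\log|\det(A+\sigma G_N)|\ge\log|\det A^{I,I'}|+k\log(\sigma\sqrt k/e),
\]
where the last term is $0$ if $k=0$.
\end{lemma}

\begin{proof}
If $P(w)=c_0+\dots+c_nw^n$, then by Jensen's formula the average of $\log|P|$ over $|w|=1$ is at least $\max\{\log|c_0|,\log|c_n|\}$. Multiplying any set of entries of $G_N$ by such a $w$ does not change its law. Multiplying all of them and using $c_0$ proves the case $k=0$.

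For $k\ge1$, multiply only the block $G_N[I,I']$. The determinant becomes a polynomial in $w$ of degree at most $k$, with
\[
c_k=\pm\det(\sigma G_N[I,I'])\cdot\det\big((A+\sigma G_N)^{I,I'}\big).
\]
Applying the case $k=0$ to the second factor, we are left to show that $\E\log|\det G_k|\ge k\log(\sqrt k/e)$. By Gram--Schmidt, $|\det G_k|^2$ has the law of $\prod_{r=1}^k\Gamma_r$, where $\Gamma_r$ is a sum of $r$ independent standard exponentials. Concavity of the logarithm gives $\E\log(\Gamma_r/r)\ge\E\log\Gamma_1>-1$. Hence $2\,\E\log|\det G_k|\ge\log k!-k\ge k\log k-2k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-det}]
Write $\sigma:=N^{-\gamma}$, $k:=N^*$ and $\vep:=\vep_N$, and set
\[
Y_N:=\log|\det(A_N+\sigma G_N)|,\qquad g_N:=\sum_{i>k}\log s_i+k\log(\sigma\sqrt N).
\]
By unitary invariance of $G_N$ we may take $A_N=\diag(s_1,\dots,s_N)$. The hypothesis implies $k=o(N)$, so we may assume $k\le N/2$ and $\vep\le1$. Lemma \ref{lem-minor} with $I=I'=\{1,\dots,k\}$ gives
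\[
\E Y_N\ge g_N-k\log\big(e\sqrt{N/k}\big)=g_N-o(N).
\]
By Hadamard's inequality and the independence of the rows, $\E e^{2Y_N}\le\prod_i(s_i^2+N\sigma^2)$. For $i>k$ we have $s_i^2\ge s_{k+1}^2\ge N\sigma^2/(2\vep^2)$, so the $i$-th factor is at most $(1+2\vep^2)s_i^2$. For $i\le k$ it is at most $2N\sigma^2/\vep^2$. Thus
\[
\tfrac12\log\E e^{2Y_N}\le g_N+N\vep^2+k\log(2/\vep)=g_N+o(N),
\]
and Lemma \ref{lem-pinch} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-iid}]
The function $(\LL_\nu)_+$ is subharmonic and agrees with $\LL_\nu$ outside a disc, so it is the potential of a compactly supported probability measure $\mu$. We use the standard criterion \cite[Theorem 2.8.3]{Tao}: if the $L_N$ are supported in a fixed disc with probability tending to one, and $\LL_{L_N}(z)\to\LL_\mu(z)$ in probability for Lebesgue a.e.\ $z$, then $L_N\to\mu$ weakly in probability. The support condition holds by \eqref{eq-norm}.

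For a.e.\ $z$ the variables $\xi_i:=\log|d_i-z|$ are integrable. Fix such a $z$, set $\beta:=\E\xi_1=\LL_\nu(z)$, and choose $C\ge0$ with $\xi_i\le C$. Let $A:=M_N-z$, $\sigma:=N^{-\gamma}$ and
\[
Y_N:=\log|\det(A+\sigma G_N)|=N\LL_{L_N}(z).
\]
Write $\E_G$ for expectation given $(d_i)$. It suffices to check that, for almost every sequence $(d_i)$, Lemma \ref{lem-pinch} applies under $\E_G$ with $g_N=N\beta_+$.

Deleting the last row and the first column of $A$ leaves a matrix of determinant $1$. So Lemma \ref{lem-minor} with $k=0$ and $k=1$, together with the law of large numbers, gives
\[
\E_GY_N\ge\max\Big\{\sum_{i\le N}\xi_i,\ \log(\sigma/e)\Big\}=N\beta_++o(N).
\]

For the upper bound, fix $m$ and cut $\{1,\dots,N\}$ into consecutive blocks of length $m$, the last one possibly incomplete. Let $B_N$ be the sum of $(\sum_{i\in\mathfrak b}\xi_i)_+$ over the complete blocks $\mathfrak b$. By Lemma \ref{lem-bidiag}, a nonzero minor $\det A^{I,I'}$ with $|I|=k$ has modulus $\exp\sum_{i\in S}\xi_i$, where $S$ is a union of at most $2k+1$ intervals. At most $4k+2$ blocks meet $S$ without being contained in it. Allowing also for the incomplete block,
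\[
\log|\det A^{I,I'}|\le B_N+(4k+3)mC .
\]
Lemma \ref{lem-expand} and the bound $k!\binom Nk\le N^k$ now give
\[
\E_Ge^{2Y_N}\le e^{2B_N+6mC}\sum_{k=0}^N\binom Nk\big(N\sigma^2e^{8mC}\big)^k=e^{2B_N+6mC}\big(1+N^{1-2\gamma}e^{8mC}\big)^N .
\]
By the law of large numbers for the block sums, almost surely, for every $m$,
\[
\limsup_{N\to\infty}\frac1{2N}\log\E_Ge^{2Y_N}\le\E\Big(\frac{\xi_1+\dots+\xi_m}{m}\Big)_+ .
\]
The right side tends to $\beta_+$ as $m\to\infty$, by the law of large numbers in $L^1$.
\end{proof}

\appendix
\section{Two facts about minors}\label{sec-app}
These facts are used only for Theorem \ref{thm-iid}. Expansions of this kind appear in \cite{FPZ,BPZ,BPZ2}.

\begin{lemma}\label{lem-expand}
For deterministic $A$ and $\sigma>0$,
\[
\E|\det(A+\sigma G_N)|^2=\sum_{k=0}^Nk!\,\sigma^{2k}\sum_{|I|=|I'|=k}|\det A^{I,I'}|^2 .
\]
\end{lemma}

\begin{proof}
Multilinearity and Laplace expansion give
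\[
\det(A+\sigma G_N)=\sum_{|I|=|I'|}\pm\,\sigma^{|I|}\det G_N[I,I']\,\det A^{I,I'}.
\]
A $k\times k$ minor of $G_N$ is a signed sum of $k!$ square-free monomials in the entries, and different minors share no monomial. These monomials are orthonormal in $L^2$.
\end{proof}

\begin{lemma}\label{lem-bidiag}
Let $A=\diag(a_1,\dots,a_N)+J$ and $|I|=|I'|=k$. Then $\det A^{I,I'}$ is either $0$ or $\pm\prod_{i\in S}a_i$, where $S$ is a union of at most $2k+1$ intervals.
\end{lemma}

\begin{proof}
Arrange the columns and rows along a path $c_1,r_1,c_2,r_2,\dots,c_N,r_N$. Give the edge $c_ir_i$ the weight $a_i$ and the edge $r_ic_{i+1}$ the weight $1$. The minor is a signed sum of the weights of the perfect matchings of the graph left after deleting $2k$ vertices. That graph consists of at most $2k+1$ paths. Each has at most one perfect matching, which uses either only edges of weight $1$, or the edges $c_ir_i$ with $i$ in an interval.
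\end{proof}

\end{document}
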